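\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\hd}{\hat{\bm{\delta}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}

\title{How much can resampling help?\\ The exact performance limit of linear classifiers\\ trained on imbalanced data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
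Under- and oversampling are standard remedies for class imbalance. High-dimensional theory can predict the performance of a given loss combined with a given resampling scheme. We determine the best performance over all such choices. For two Gaussian classes with a general common covariance, and sample sizes proportional to the dimension, we prove an explicit upper bound on the ROC curve of margin-based empirical risk minimizers. The loss need not be convex or a sum over examples, so the bound also holds where replica symmetry is broken. It is attained without any resampling, by a discriminant rule whose regularization parameters may be negative. We also find the exact optimum for convex rules, which can be far lower, and we quantify the cost of discarding data. For the hinge loss, the upper bounds extend to categorical data with independent sites. The proofs rest on a symmetry argument and do not solve the learning problem.
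\end{abstract}

\section{Introduction}

In diagnostics, fraud detection and molecular biology, the class of interest is often the rare one. A classifier trained on such data tends to favour the majority. Practitioners respond by deleting majority examples, duplicating or interpolating minority ones \citep{chawla}, changing the loss, or moving the threshold. Which combination is best, and how well can it do?

\citet{loffredo} addressed this question for linear classifiers in high dimension. Using the replica method, they computed the generalization curves of the hinge loss for data with a general covariance. Along a one-parameter family of balancing schemes, their curves favour a mixture of under- and oversampling when the imbalance is severe. Their formulas concern one loss, and they assume replica symmetry, which can fail under the spherical constraint on the weights \citep{franz}.

Here we optimize over the loss, the resampling scheme, the penalty on the norm and the threshold at once. Non-convex problems are included, and the results are rigorous.

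\paragraph{Summary of the main results.}
In Sec.~\ref{sec:setting} we give an explicit number $\cS^\star$, which depends on the class sizes and on the first two moments of the data. The best asymptotic balanced accuracy in a broad class of training rules is $\Phi(\sqrt{\cS^\star}/2)$, where $\Phi$ is the standard normal distribution function. Among convex rules it is $\Phi(\sqrt{\cS^+}/2)$, with $\cS^+$ also explicit. Both values are attained without resampling.

In Sec.~\ref{sec:results} we draw three consequences. When the signal is spread over the spectrum, discarding a fraction of the majority class lowers the optimum by an explicit factor, so no mixed strategy is optimal. Convexity can be very costly: in one example, convex rules stay below balanced accuracy $0.65$ under every resampling scheme we consider, while the optimum exceeds $0.84$. Finally, the upper bounds carry over to the hinge loss on categorical data with independent sites.

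\paragraph{Related works.}
The closest result is that of \citet{mailiao}. For balanced classes, no intercept, and smooth convex losses summed over examples, they showed that the square loss with a tuned nonnegative ridge is optimal; see also \citet{taheri} for isotropic, unregularized learning. Our result for $\cS^+$ extends theirs to imbalance, resampling, and non-smooth or non-separable losses. Our result for $\cS^\star$ removes convexity, and shows that the optimum then changes.

Convex learning of Gaussian mixtures is characterized in \citet{mignacco} and \citet{loureiro}. For imbalanced isotropic classes, \citet{takahashi} analysed under-bagging, \citet{lyu} margin rebalancing, and \citet{stromberg} the choice of class weights for the square loss. \citet{obuchi} found with replicas that, for isotropic classes of equal variance and a centred boundary, not reweighting gives the best direction. Each of these works tunes a few parameters of a given method.

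For non-convex problems, replica-symmetric predictions have been proved under stability conditions \citep{vilucchio,ms26}. Variational formulas for perceptron free energies, including Gaussian-mixture models, have appeared recently \citep{openai,chenmourrat,camilli}. These results describe a given loss, and we use none of them.

The rule that attains our bound is a form of regularized discriminant analysis \citep{friedman}. For positive parameters its error is known \citep{dobriban,wangjiang}, as is the correction of its threshold for unequal class sizes \citep{wangjiang}. Negative ridge parameters are known to help in regression \citep{kobak}. What is new here is the proof that no rule in our class does better. One step of that proof, fixing a few coordinates of the weights and optimizing over the rest, is in the spirit of the band method of \citet{subag}.

\begin{table}[ht]
\centering
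\caption{Notations used in this work.}
\begin{tabular}{ll}
\toprule
$L$; $P,N$; $n$ & dimension; class sizes; $n=P+N$\\
$\alpha^\pm$; $\alpha$; $\nu$ & limits of $P/L$ and $N/L$; $\alpha=\alpha^++\alpha^-$; $\nu=1/\alpha^++1/\alpha^-$\\
$M,\bd,C$ & midpoint, difference of the class means, covariance\\
$\hd,\hat C$ & difference of the sample means, pooled sample covariance\\
$J,b$ & weights and threshold\\
$F,\Omega$ & loss on the vector of training scores, penalty on $\nn{J}$\\
w.h.p. & with probability tending to one as $L\to\infty$\\
\bottomrule
\end{tabular}
\end{table}

\section{Theoretical setting}\label{sec:setting}

The rows of $X\in\R^{n\times L}$ are independent examples $s^\mu\sim\mathcal N(M+y_\mu\bd/2,\,C)$, of which $P$ have label $y_\mu=+1$ and $N$ have label $y_\mu=-1$. This is the model described by the formulas of \citet{loffredo}, which retain two cumulants of the data. We absorb their factors $1/\sqrt L$ into $\bd$ and $J$. Let $c_i$ be the eigenvalues of $C$, and $v_i$ the coordinates of $v=C^{-1/2}\bd$ in an eigenbasis.

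\begin{assumption}\label{ass}
As $L\to\infty$, we have $\alpha^\pm\in(0,\infty)$, $\min_i c_i\to c_->0$ and $\max_i c_i\to c_+<\infty$. The two measures that give $c_i$ the masses $1/L$ and $v_i^2$ converge weakly to $H$ and to a finite measure $G\ne0$, respectively.
\end{assumption}

Outlying eigenvalues are allowed, and $\alpha$ may be smaller than one.

The classifier is $\operatorname{sgn}(J\cdot s-b)$. A \emph{training rule} consists of a function $F:\R^n\to\R$ and an arbitrary penalty $\Omega:[0,\rho]\to\R\cup\{+\infty\}$, with $\rho$ fixed. Define
\begin{equation}\label{eq:rule}
E_t(J)=\inf_{b\in\R}F(XJ-b\one+ty),\qquad \cL_t(J)=E_t(J)+\Omega(\nn J).
\end{equation}
The rule returns a global minimizer $\hat J$ of $\cL_0$ on the ball $\nn J\le\rho$. The auxiliary parameter $t$ adds a bonus $t$ to the margin of every example. The function $F$ may depend on the labels and on external randomness, but is independent of $X$. We require that the infimum in \eqref{eq:rule} be finite and that, for a constant $K_F$,
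\begin{equation}\label{eq:F}
|F(z)-F(z')|\le K_F\nn{z-z'}/\sqrt n,\qquad F(z+ty)\le F(z)\quad(t\ge0).
\end{equation}
The rule is \emph{convex} if $F$ is convex and $\Omega$ is nondecreasing. A spherical constraint is an admissible $\Omega$, but does not give a convex rule.

We must exclude rules such as $F\equiv0$, for which every $J$ is a minimizer. Call a rule \emph{margin-seeking} if, for every $\varepsilon>0$ and every small $t>0$, there is $e>0$ such that w.h.p.\ either $\nn{\hat J}<\varepsilon$ or
\begin{equation}\label{eq:seek}
\cL_t(\vartheta\hat J)\le\cL_0(\hat J)-e\quad\text{for some }\vartheta\in[1/2,1].
\end{equation}
In words, a free increase of all margins would lower the objective.

Resampling enters through $F$. For a nonincreasing Lipschitz loss $\ell$, let
\begin{equation}\label{eq:resample}
F(z)=\frac1n\sum_{j=1}^{m}w_j\,\ell\big(y'_j(Tz)_j\big).
\end{equation}
Here $m=O(n)$, $w_j\ge0$, $\sum_jw_j^4=O(n)$ and $\nn T=O(1)$. Row $j$ of $T$ sums to one and is supported on the class $y'_j$. The weights $w_j$ describe any mixture of random undersampling, oversampling, bootstrap and class weighting. The matrix $T$ describes synthetic examples, such as interpolations between minority points paired by random permutations, or draws from the Gaussian fitted to the minority class.

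\begin{proposition}\label{prop:examples}
The function \eqref{eq:resample} satisfies \eqref{eq:F}. The rule is margin-seeking in each of the following cases.
\begin{itemize}
\item[(a)] The hinge loss $\ell(z)=(\kappa-z)_+$, $\kappa>0$, with $\Omega=\lambda\nn J^2/2$, $\lambda>0$ (the soft-margin SVM).
\item[(b)] The hinge loss with any $\Omega$, if w.h.p.\ $E_0(\hat J)$ exceeds a positive constant. This includes the spherical perceptron in its UNSAT phase, where the training loss is positive, whether or not replica symmetry holds.
\item[(c)] Any strictly decreasing $\ell$, convex or not, with any $\Omega$, if $\sum_jw_j$ is of order $n$ and w.h.p.\ the fitted training scores are bounded in mean square.
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:examples}. The argument for (a) also applies to non-separable hinge objectives, such as the pairwise ranking loss or the average over the hardest fixed fraction of the examples.

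\subsection{The optimal signal-to-noise ratio}

The quality of a direction is measured by
\[
d(J)=\frac{\bd\cdot J}{\sqrt{J^\top CJ}}.
\]
For real $a,\gamma$ such that $B(c)=a/c+\gamma$ is positive on $[c_-,c_+]$, set
\begin{gather}
r=\int\frac{dG}{B},\qquad p=\int\frac{dG}{B^2},\qquad \chi=\int\frac{dH}{B},\qquad \tau=\int\frac{dH}{B^2},\label{eq:ints}\\
\cS(a,\gamma)=\frac{r^2}{p+\nu\tau}\left(1-\frac{\gamma^2\tau}{\alpha}\right).\label{eq:S}
\end{gather}
Let $\cD$ be the set of such pairs with $\gamma\chi<\alpha$ and $\gamma^2\tau<\alpha$, and define
\begin{equation}\label{eq:Sstar}
\cS^\star=\sup_{\cD}\cS,\qquad \cS^+=\sup_{\cD\cap\{a,\gamma\ge0\}}\cS .
\end{equation}
Both $\cS$ and $\cD$ are invariant under positive scaling of $(a,\gamma)$, so these are one-dimensional optimizations. The term $\nu\tau$ is the cost of estimating the means, and the last factor of \eqref{eq:S} is the cost of estimating the covariance.

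\begin{theorem}[Upper bound]\label{thm:upper}
Under Assumption~\ref{ass}, every margin-seeking rule satisfies, for every $\varepsilon>0$,
\[
\Pr\big(\nn{\hat J}\ge\varepsilon\ \text{ and }\ d(\hat J)\ge\sqrt{\cS^\star}+\varepsilon\big)\to0 .
\]
If the rule is convex, the same holds with $\cS^+$ in place of $\cS^\star$.
\end{theorem}

\begin{theorem}[Attainment]\label{thm:attain}
Under Assumption~\ref{ass}, let $(a,\gamma)\in\cD$ and $\beta=\gamma/(1-\gamma\chi/\alpha)$. Then w.h.p.\ the eigenvalues of $aI+\beta\hat C$ exceed a positive constant, and
\[
J_{a,\beta}=(aI+\beta\hat C)^{-1}\hd\qquad\text{satisfies}\qquad d(J_{a,\beta})\to\sqrt{\cS(a,\gamma)}
\]
in probability. W.h.p.\ this vector is the output of a margin-seeking rule, which is convex if $a,\gamma\ge0$. Moreover, a polynomial-time procedure that does not know $(M,\bd,C)$ achieves balanced accuracy at least $\Phi(\sqrt{\cS^\star}/2)-o(1)$ w.h.p.
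\end{theorem}

The procedure is as follows. Hold out $k=\lfloor\sqrt L\rfloor$ examples of each class, and compute $\hd$ and $\hat C$ from the others. Among $k$ equally spaced points $(a,\beta)$ of the unit circle, keep those with $aI+\beta\hat C\succ0$. Choose the one whose held-out scores have the largest difference of class means relative to their pooled standard deviation. Put the threshold halfway between the two held-out means.

Theorem~\ref{thm:upper} comes from the following statement. Call $J$ \emph{$\varepsilon$-exceptional} if $\nn J\le\rho$ and
\begin{equation}\label{eq:exc}
\bd\cdot J\ge\sqrt{\cS^\star J^\top CJ}+\varepsilon .
\end{equation}

\begin{proposition}[Exchange]\label{prop:exchange}
For every $\varepsilon>0$ there is $t>0$ with the following property. For every $\zeta>0$ and every $F$ satisfying \eqref{eq:F}, w.h.p.\ each $\varepsilon$-exceptional $J$ has a competitor $J'$ with
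\[
\nn{J'}=\nn J,\qquad E_0(J')\le E_t(J)+\zeta .
\]
If $F$ is convex, the same holds with $\cS^+$ in \eqref{eq:exc} and $\nn{J'}\le\nn J$.
\end{proposition}

The mechanism is a symmetry. Given $\hd$ and $\hat C$, the centred data are a uniformly random rotation of a fixed matrix. Fix the component $\theta$ of $J$ in a suitable subspace of bounded dimension, and optimize over the rest. The resulting loss depends on $\theta$ only through $\hd\cdot\theta$ and $\theta^\top\hat C\theta$, and the penalty only through $\nn\theta$. A rule that values margin must therefore nearly maximize $\hd\cdot\theta$ with the other two quantities fixed. The maximizers are the vectors $J_{a,\beta}$, and the rest of $J$ only adds noise. Appendices~\ref{app:rmt}--\ref{app:attain} give the proofs.

\subsection{Performance metrics}

Test scores are Gaussian with the same variance in both classes. Hence, for every threshold, the true and false positive rates satisfy $\mathrm{TPR}=\Phi(\Phi^{-1}(\mathrm{FPR})+d(J))$. Theorems~\ref{thm:upper} and~\ref{thm:attain} thus identify the best ROC curve, and with it the best precision--recall curve. Table~\ref{tab:metrics} lists the main values. The bounds hold whatever threshold is used at test time, and the same family of directions is optimal for all these metrics.

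\begin{table}[ht]
\centering
\caption{Optimal asymptotic performance. For convex rules, replace $\cS^\star$ by $\cS^+$.}\label{tab:metrics}
\begin{tabular}{ll}
\toprule
True positive rate at false positive rate $f$ & $\Phi\big(\Phi^{-1}(f)+\sqrt{\cS^\star}\big)$\\
Balanced accuracy (BA) and worst-class accuracy & $\Phi\big(\sqrt{\cS^\star}/2\big)$\\
Area under the ROC curve & $\Phi\big(\sqrt{\cS^\star/2}\big)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Theoretical results on imbalanced learning}\label{sec:results}

\subsection{The cost of undersampling}

A rule that keeps only $\alpha'L$ negative examples, chosen at random, obeys Theorem~\ref{thm:upper} with $\alpha^-$ replaced by $\alpha'$. The mixed strategy of \citet{loffredo} with mixing fraction $f$ has $\alpha'=\alpha^++f(\alpha^--\alpha^+)$.

\begin{corollary}\label{cor:under}
Let $0<\alpha'<\alpha^-$ and $\nu'=1/\alpha^++1/\alpha'$. Then $\cS^\star(\alpha^+,\alpha')\le\cS^\star(\alpha^+,\alpha^-)$. If $G\le\Theta H$ for a constant $\Theta$, then
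\begin{equation}\label{eq:under}
\cS^\star(\alpha^+,\alpha')\le\frac{\Theta+\nu}{\Theta+\nu'}\;\cS^\star(\alpha^+,\alpha^-)<\cS^\star(\alpha^+,\alpha^-).
\end{equation}
The same statements hold for $\cS^+$.
\end{corollary}

\begin{proof}
Lowering $\alpha$ shrinks $\cD$ and the last factor of \eqref{eq:S}, while $\nu'>\nu$. If $G\le\Theta H$, then $p\le\Theta\tau$, so $(p+\nu\tau)/(p+\nu'\tau)\le(\Theta+\nu)/(\Theta+\nu')$.
\end{proof}

The hypothesis holds when $\max_iv_i^2=O(1/L)$. The factor cannot be improved: for $C=I$ one has $\cS^\star=\Theta^2/(\Theta+\nu)$ with $\Theta=\lim\nn\bd^2$.

This does not contradict the curves of \citet{loffredo}. With the loss and margin fixed, and the threshold learned together with the weights, a mixed strategy may be the best of its family. Under the hypothesis of Corollary~\ref{cor:under}, it remains strictly below what the same data allow. Oversampling discards nothing, but at best it matches a rule that gives all examples equal weight in $\hat C$.

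\subsection{The cost of convexity}

Let $C$ have one eigenvalue equal to $2$ and all others equal to $1$. Let $\bd$ lie along the exceptional eigenvector, with $\bd^\top C^{-1}\bd=g$. In terms of $x=B(2)/B(1)>0$,
\[
\cS=\frac{g^2}{g+\nu x^2}\left(1-\frac{(1-2x)^2}{\alpha}\right).
\]
The quadrant $a,\gamma\ge0$ corresponds to $x\in[1/2,1]$, so its maximum is at $x=1/2$. For $\alpha>1$, the limit $x\to0$ is also admissible. Therefore
\begin{equation}\label{eq:spike}
\cS^+=\frac{g^2}{g+\nu/4},\qquad \cS^\star\ge g\left(1-\frac1\alpha\right).
\end{equation}
Let the minority class become scarce and the majority abundant. Then convex rules fall to chance, while the optimum tends to the Bayes value $\Phi(\sqrt g/2)$.

For instance, take $g=4$, $\alpha^+=0.01$ and $\alpha^-=100$, so that the Bayes value is $\Phi(1)\approx0.841$. Equation~\eqref{eq:spike} gives an optimal BA below $0.65$ for convex rules and above $0.84$ overall. The optimal rule has $\beta<0$. It uses the majority class to find the direction of large variance and amplifies that direction, which no rebalancing of a convex rule can do.

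\subsection{Categorical data}

Suppose now that each example consists of independent sites with $Q$ states, with $Q$ fixed. Encode each site in one-hot form, and project it on an orthonormal basis of its zero-sum subspace. Let $L$ be the total dimension.

\begin{proposition}\label{prop:potts}
Suppose that $\nn\bd_\infty\to0$, and that both class covariances are within $o(1)$, in operator norm, of a matrix $C$ that is block diagonal over sites. Suppose that Assumption~\ref{ass} holds and that all eigenvalues of $C$ are within $o(1)$ of the support of $H$. Use the hinge loss in \eqref{eq:resample} with $T=I$, bounded weights, and total weight of order $n$ in each class.

Then the soft-margin SVM obeys the bound of Theorem~\ref{thm:upper} with $\cS^+$. The spherical perceptron in case (b) of Proposition~\ref{prop:examples} obeys it with $\cS^\star$, provided $\nn{\hat J}_\infty\to0$ in probability. In both cases the corresponding entries of Table~\ref{tab:metrics} are asymptotic upper bounds whenever $\nn{\hat J}$ stays away from zero.
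\end{proposition}

The proof is in Appendix~\ref{app:potts}. For these data we prove the upper bounds only.

\section{Discussion and perspectives}

For the rules studied here, the choice of a loss and a resampling scheme reduces to the choice of one regularization parameter and one threshold. Imbalance enters the optimum only through $\alpha$ and $\nu$. Replica symmetry breaking makes an individual learning problem harder to solve, but gives no access to better classifiers than the explicit family $J_{a,\beta}$.

The bound concerns global minimizers with a penalty on $\nn J$, and is not a bound on all algorithms. It does not cover local minima, ensembles or sparsity penalties. Nor does it cover schemes in which $T$ or $w$ depend on the features, such as nearest-neighbour SMOTE or the likelihood-informed sampling of \citet{loffredo}. For those methods $\cS^\star$ is a benchmark: any gain over it must come from something other than rebalancing. Some distributional assumption is needed as well, since the square loss can lose its optimality for non-Gaussian factor models \citep{mailiao24}.

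Unequal class covariances are the natural next case. The symmetry survives, with one rotation per class. The extremal problem then has three quadratic constraints, and the duality argument of Lemma~\ref{lem:gain} no longer applies directly. Multiclass problems are also open.

\section*{Impact Statement}
This work is theoretical and reports no experiments. Its conclusions rest on the stated data models, which should be checked before they guide decisions about rare classes.

\appendix

\section{Details on the resolvent estimates}\label{app:rmt}

Throughout the appendices, $K$ denotes constants independent of $L$, and $o(1)$ refers to $L\to\infty$ with all other parameters fixed. Put $n'=n-2$ and work in an eigenbasis of $C$. We can write
\[
\hat C=C^{1/2}Y^\top YC^{1/2},\qquad \hat v:=C^{-1/2}\hd=v+\sqrt{1/P+1/N}\;h .
\]
Here $Y\in\R^{n'\times L}$ has independent $\mathcal N(0,1/n')$ entries, and $h\sim\mathcal N(0,I)$ is independent of $Y$. W.h.p.\ $\nn Y$ and $\nn{\hat v}$ are bounded. For real $a,\beta,u$ define
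\[
W_u=aC^{-1}+uI+\beta Y^\top Y,\qquad R=W_u^{-1}.
\]
The next lemma is a Marchenko--Pastur computation. We include it because $a$ and $\beta$ may have either sign.

\begin{lemma}\label{lem:rmt}
Fix $u_0,K_0>0$. W.h.p., uniformly over $|a|,|\beta|,|u|\le K_0$ such that $W_u\succeq u_0I$, there are bounded numbers $\gamma$ and $\omega\ge0$ with the following properties. The function $B(c)=a/c+u+\gamma$ is at least $u_0-o(1)$ on $[c_-,c_+]$, and $\gamma\le\beta$ if $\beta\le0$. With $r,p,\chi,\tau$ computed from this $B$,
\begin{gather}
\gamma(1+\beta\chi/\alpha)=\beta+o(1),\label{eq:r1}\\
v^\top Rv=r+o(1),\qquad v^\top R\hat v=r+o(1),\qquad \hat v^\top R\hat v=r+\nu\chi+o(1),\label{eq:r2}\\
\nn{R\hat v}^2=(1+\omega)(p+\nu\tau)+o(1),\qquad (1+\omega)(1-\gamma^2\tau/\alpha)=1+o(1).\label{eq:r3}
\end{gather}
\end{lemma}

\begin{proof}
First fix the parameters, and work on the event $\{W_u\succeq u_0I/2,\ \nn Y\le K\}$. Let
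\[
\Lambda=aC^{-1}+uI,\qquad D=I-\beta YRY^\top,\qquad \gamma=\beta\tr D/n' .
\]
If $\beta\le0$, then $D\succeq I$, so $\gamma\le\beta$.

Let $Y_i$ be column $i$ of $Y$. Define $Y^{(i)},R^{(i)},D^{(i)}$ by deleting coordinate $i$. The Schur complement formulas read
\[
R_{ii}^{-1}=\Lambda_{ii}+\beta Y_i^\top D^{(i)}Y_i,\qquad R_{ij}=-\beta R_{ii}\,\big(Y_i^\top Y^{(i)}R^{(i)}\big)_j\quad(j\ne i).
\]
Our event is contained in the corresponding event for the minor. That event is independent of $Y_i$, and on it $D^{(i)}$ and $R^{(i)}$ are bounded. Also, $D-D^{(i)}$ has rank at most one and bounded norm. Gaussian tail bounds and a union bound give, outside an event of probability $o(1)$,
\[
\max_i|R_{ii}^{-1}-B(c_i)|=o(1),\qquad \max_{i\ne j}|R_{ij}|=o(1).
\]
Since $R_{ii}^{-1}\ge\lambda_{\min}(W_u)$ and $B$ is monotone, the lower bound on $B$ follows. Next,
\[
\tr D=n'-\tr(I-R\Lambda)=n'-L\gamma\chi+o(L),
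\]
which gives \eqref{eq:r1}.

Multiplying the columns of $Y$ by independent random signs preserves its law, as well as $R_{ii}$, $|R_{ij}|$ and $\gamma$. Over these signs, $\sum_{i\ne j}v_iv_jR_{ij}$ has mean zero and variance at most $2\nn v^4\max_{i\ne j}R_{ij}^2$. Hence $v^\top Rv=r+o(1)$. The rest of \eqref{eq:r2} follows from Chebyshev's inequality in $h$. All these quantities are Lipschitz in $(a,\beta,u)$ on the region considered, so a net argument makes the estimates uniform.

For \eqref{eq:r3}, note that $\partial_uR=-R^2$ and
\[
\omega:=\partial_u\gamma=\beta^2\tr(YR^2Y^\top)/n'\ge0 .
\]
Both sides of \eqref{eq:r1} and \eqref{eq:r2}, without the error terms, have bounded second derivatives on $[u,u+1]$. The uniform estimates may therefore be differentiated in $u$. The last relation in \eqref{eq:r2} gives the first in \eqref{eq:r3}. Equation \eqref{eq:r1} gives
\[
\omega(1+\beta\chi/\alpha)-\beta\gamma\tau(1+\omega)/\alpha=o(1).
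\]
Multiply by $\gamma$ and use \eqref{eq:r1} to get $\beta\,[\omega-\gamma^2\tau(1+\omega)/\alpha]=o(1)$. The bracket is also $O(\beta^2)$, so it is $o(1)$ uniformly in $\beta$. This is the second relation in \eqref{eq:r3}.
\end{proof}

\section{Details on the exchange argument}\label{app:exchange}

Each proof below treats the general case, and then gives the changes for the convex case. In the convex case, ``exceptional'' is defined with $\cS^+$.

\subsection{Exceptional vectors can be improved}

\begin{lemma}\label{lem:gain}
For every $\varepsilon>0$ there is $t>0$ such that, for every $\zeta>0$, w.h.p.\ each $\varepsilon$-exceptional $\theta$ admits $\theta'$ with
\[
\nn{\theta'}=\nn\theta,\qquad |\theta'^\top\hat C\theta'-\theta^\top\hat C\theta|\le\zeta,\qquad \hd\cdot\theta'\ge\hd\cdot\theta+2t .
\]
In the convex case, the first two conditions become $\nn{\theta'}\le\nn\theta$ and $\theta'^\top\hat C\theta'\le\theta^\top\hat C\theta+\zeta$.
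\end{lemma}

\begin{proof}
Let $t=u^2/4$, where $u\in(0,1)$ will depend only on $\varepsilon$, $\rho$ and the data model. Suppose that an exceptional $\theta$ admits no such $\theta'$. Note that $\nn\theta\ge\varepsilon/\nn\bd$. In this proof the constants $K$ do not depend on $u$ or $\zeta$.

\emph{Step 1: duality.} Let $\hat c_i$ be the eigenvalues of $\hat C$, and $\hat\delta_i$ the coordinates of $\hd$ in its eigenbasis. Consider
\[
\Xi(\pi,\beta)=2\sum_i|\hat\delta_i|\sqrt{\pi_i}-\beta\Big(\sum_i\hat c_i\pi_i-\theta^\top\hat C\theta\Big)
\]
for $\pi_i\ge0$ with $\sum_i\pi_i=\nn\theta^2$, and $|\beta|\le4\rho\nn\hd/\zeta$. For every $\pi$ we have $\min_\beta\Xi\le2\hd\cdot\theta+u^2$. If the parenthesis is at most $\zeta$ in absolute value, this follows from our supposition. Otherwise $\min_\beta\Xi\le-2\rho\nn\hd\le2\hd\cdot\theta$.

The function $\Xi$ is concave in $\pi$ and linear in $\beta$. By the minimax theorem, a single $\beta$ satisfies $\Xi(\pi,\beta)\le2\hd\cdot\theta+u^2$ for all $\pi$. Thus $\theta$ minimizes
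\[
f(\theta')=\beta\,\theta'^\top\hat C\theta'-2\hd\cdot\theta'
\]
on the sphere of radius $\nn\theta$, up to an error $u^2$.

An exact minimizer $\theta_*$ of a quadratic on a sphere satisfies $A\theta_*=\hd$, with $A=aI+\beta\hat C\succeq0$ for some real $a$ \citep{sorensen}. Consequently
\begin{equation}\label{eq:near}
(\theta-\theta_*)^\top A(\theta-\theta_*)=f(\theta)-f(\theta_*)\le u^2 .
\end{equation}
The identity $a\nn{\theta_*}^2=\hd\cdot\theta_*-\beta\theta_*^\top\hat C\theta_*$ shows that $(a,\beta)$ lies in a bounded set independent of $L$.

In the convex case, use $\sum_i\pi_i\le\nn\theta^2$ and $\beta\ge0$. Then $\theta_*$ minimizes $f$ on a ball, with $a\ge0$ and $a(\nn{\theta_*}^2-\nn\theta^2)=0$. So \eqref{eq:near} and the bound on $a$ still hold.

\emph{Step 2: moving away from the spectral edge.} Put
\[
x=C^{1/2}\theta,\qquad x_*=C^{1/2}\theta_*,\qquad \Delta=x-x_*,\qquad x_u=R\hat v,\qquad R=W_u^{-1}.
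\]
We have $W_0=C^{-1/2}AC^{-1/2}\succeq0$, $W_0x_*=\hat v$ and $\Delta^\top W_0\Delta\le u^2$. The vector $x_u=W_0Rx_*$ has norm at most $\nn{x_*}\le K$. Lemma~\ref{lem:rmt} applies with $u_0=u$. Since $\hat v^\top R\hat v\le x_*^\top W_0x_*=\hd\cdot\theta_*\le K$, relations \eqref{eq:r2} give
\[
v^\top Rv\le K,\qquad \chi\le K .
\]
Now $x-x_u=\Delta+uRx_*$, so $(x-x_u)^\top W_u(x-x_u)\le Ku$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sig}
\bd\cdot\theta=v\cdot x\le v\cdot x_u+K\sqrt u=r+K\sqrt u+o(1).
\end{equation}
Moreover, $x_*\cdot x_u\ge\nn{x_u}^2$ because $0\preceq W_0R\preceq I$, and
\[
|\Delta\cdot x_u|\le u\,\nn{W_0^{1/2}R}\,\nn{x_*}\le K\sqrt u .
\]
Hence $\nn{x_u}^2\le\nn x\nn{x_u}+K\sqrt u$, which implies
\begin{equation}\label{eq:noise}
\nn{x_u}\le\sqrt{\theta^\top C\theta}+Ku^{1/4}.
\end{equation}

\emph{Step 3: comparison with $\cS^\star$.} Let $\sigma=\gamma+u$, so that $B(c)=a/c+\sigma$. By \eqref{eq:r3},
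\[
r^2=\nn{x_u}^2\left[\cS(a,\sigma)+\frac{r^2}{p+\nu\tau}\,\frac{(\sigma^2-\gamma^2)\tau}{\alpha}\right]+o(1).
\]
We have $r^2/p\le K$ by Cauchy--Schwarz, and $\gamma^2\tau\le\alpha+o(1)$ by \eqref{eq:r3}. Since $B\ge u-o(1)$, also $u^2\tau\le u\chi+o(1)\le Ku$. The second term in the bracket is therefore at most $K\sqrt u$.

We claim that $\cS(a,\sigma)\le\cS^\star+\eta(u)+o(1)$, where $\eta(u)\to0$ as $u\to0$ and $\eta$ depends neither on $\zeta$ nor on $\theta$. We may assume $\sigma^2\tau<\alpha$, since otherwise $\cS(a,\sigma)\le0$. If $\sigma\le0$, then $(a,\sigma)\in\cD$. The same holds if $\alpha\ge1$, since $\sigma\chi\le\sqrt{\sigma^2\tau}<\alpha$.

There remains the case $\alpha<1$, $\sigma>0$. Here $\hat C$ is singular, so $a\ge0$. The sign statement in Lemma~\ref{lem:rmt} and \eqref{eq:r1} give $\gamma\chi\le\alpha+o(1)$, hence $\sigma\chi\le\alpha+Ku$. Both $\cS(a,\sigma)$ and $\sigma\chi=\int c\,(c+a/\sigma)^{-1}dH$ are continuous functions of $a/\sigma\in[0,\infty)$. The latter decreases strictly from $1$ to $0$, and equals $\alpha$ at a single point. All larger ratios belong to $\cD$, because $\sigma^2\tau\le\sigma\chi$. If our ratio is not larger, it tends to that point as $u\to0$. The claim follows by continuity.

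In the convex case $a\ge0$, and $\sigma>0$ by \eqref{eq:r1}. The same argument gives the claim with $\cS^+$.

Thus $r^2\le\nn{x_u}^2\big(\cS^\star+\eta(u)+K\sqrt u\big)+o(1)$. For small $u$, this together with \eqref{eq:sig} and \eqref{eq:noise} contradicts \eqref{eq:exc}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exchange}}

Take $t$ from Lemma~\ref{lem:gain} for $\varepsilon/2$. We prove the claim with error $K\zeta$, where $K$ does not depend on $\zeta$. This suffices, and we may take $\zeta$ small.

Let the columns of $U\in\R^{n\times n'}$ be an orthonormal basis of $\{\one,y\}^\perp$, and put $Z=U^\top X$. The rows of $Z$ are independent $\mathcal N(0,C)$ vectors, independent of $\hd$, and $\hat C=Z^\top Z/n'$. Up to a multiple of $\one$, we have $XJ=(\hd\cdot J)y/2+UZJ$. The function $\bar F(z)=\inf_bF(z-b\one)$ inherits \eqref{eq:F}, as well as convexity.

The law of the data is unchanged if $Z$ is replaced by $OZ$, with $O$ independent and uniform on $SO(n')$. We make this replacement, so that
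\[
E_t(J)=\bar F\big((\hd\cdot J+2t)\,y/2+UOZJ\big).
\]
Condition on $(F,\hd,Z)$. W.h.p.\ $\nn\hd$ and $\nn{\hat C}$ are bounded, $\hat C$ has two eigenvalues above a positive constant, and Lemma~\ref{lem:gain} holds with tolerance $\zeta^2$. Only $O$ remains random.

\emph{Step 1: subspaces.} Round the singular values of $Z/\sqrt{n'}$ down to multiples of $\zeta$. Call the result $\tilde Z/\sqrt{n'}$, and put $\tilde C=\tilde Z^\top\tilde Z/n'$. Replacing $Z$ by $\tilde Z$ changes $E_t$ by at most $K\zeta$ on the ball. The number of distinct eigenvalues of $\tilde C$ is bounded independently of $L$.

Choose a $\tilde C$-invariant subspace $V_0$ of bounded dimension that contains $\hd$ and $\bd$, meets every eigenspace of $\tilde C$ nontrivially, and has $\dim\tilde ZV_0\ge2$. Let $V_{j+1}$ be the smallest $\tilde C$-invariant subspace containing $V_j+CV_j$. For a fixed integer $k$, the spaces $V_0,\dots,V_k$ have bounded dimension.

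\emph{Step 2: symmetry and concentration.} For $V=V_j$, $\xi\in\tilde ZV$, $q\in\R$ and $\varrho\in[0,\rho]$, define
\[
\Psi_j(q,\xi,\varrho)=\min_{J_\perp\in V^\perp,\ \nn{J_\perp}=\varrho}\bar F\big(q\,y/2+UO(\sqrt{n'}\,\xi+\tilde ZJ_\perp)\big).
\]
Invariance of $V$ makes $\tilde ZV$ orthogonal to $\tilde Z(V^\perp)$. A rotation of $\tilde ZV$, extended by the identity, can therefore be absorbed into $O$. Hence $\E_O\Psi_j$ depends on $\xi$ only through $\nn\xi$. By \eqref{eq:F}, it is nonincreasing in $q$.

On bounded sets of $(q,\xi,\varrho)$, the function $\Psi_j$ is $K$-Lipschitz in these variables, and also in $O$ for the Frobenius norm. A $K$-Lipschitz function on $SO(n')$ deviates from its mean by more than $\zeta$ with probability at most $2e^{-n'\zeta^2/K'}$, where $K'$ depends only on $K$ \citep[Ch.~5]{meckes}. The variables range over a space of bounded dimension. A finite net therefore gives, w.h.p.,
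\begin{equation}\label{eq:conc}
|\Psi_j-\E_O\Psi_j|\le K\zeta\quad\text{for all }j<k\text{ and all bounded }(q,\xi,\varrho).
\end{equation}

\emph{Step 3: exchange.} Let $J$ be $\varepsilon$-exceptional. For some $j<k$, its projection on $V_{j+1}\cap V_j^\perp$ has norm at most $\rho/\sqrt k$. Let $\theta$ be its projection on $V_j$. Then $\bd\cdot\theta=\bd\cdot J$ and $\hd\cdot\theta=\hd\cdot J$. Since $C\theta\in V_{j+1}$,
\[
J^\top CJ\ge\theta^\top C\theta+2(C\theta)\cdot(J-\theta)\ge\theta^\top C\theta-2\nn C\rho^2/\sqrt k .
\]
For $k$ large enough in terms of $\varepsilon$, the vector $\theta$ is thus $\varepsilon/2$-exceptional. Let $\theta'$ be given by Lemma~\ref{lem:gain}.

In each eigenspace of $\tilde C$, replace the component of $\theta'$ by the vector of the same length along the projection of $\hd$. If that projection vanishes, use any direction of the eigenspace that lies in $V_0$. The result $\theta''$ lies in $V_0$. It has the same norm as $\theta'$, and satisfies $\nn{\tilde Z\theta''}=\nn{\tilde Z\theta'}$ and $\hd\cdot\theta''\ge\hd\cdot\theta+2t$.

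Put $\xi=\tilde Z\theta/\sqrt{n'}$, $\xi''=\tilde Z\theta''/\sqrt{n'}$ and $\varrho=\nn{J-\theta}$. The norms of $\xi$ and $\xi''$ differ by at most $K\zeta$. By \eqref{eq:conc} and the properties of $\E_O\Psi_j$,
\begin{align*}
E_t(J)&\ge\E_O\Psi_j(\hd\cdot\theta+2t,\xi,\varrho)-K\zeta\\
&\ge\E_O\Psi_j(\hd\cdot\theta'',\xi'',\varrho)-K\zeta\ \ge\ E_0(\theta''+J'_\perp)-K\zeta ,
\end{align*}
where $J'_\perp$ attains the minimum in $\Psi_j(\hd\cdot\theta'',\xi'',\varrho)$. The vector $J'=\theta''+J'_\perp$ has the same norm as $J$.

In the convex case, define $\Psi_j$ with $\nn{J_\perp}\le\varrho$. It is then convex in $\xi$. Its mean is convex and radial, hence nondecreasing in $\nn\xi$. The chain of inequalities now needs only $\nn{\xi''}\le\nn\xi+K\zeta$, which the convex form of Lemma~\ref{lem:gain} provides. The competitor satisfies $\nn{J'}\le\nn J$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

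Suppose that $\nn{\hat J}\ge\varepsilon$ and $d(\hat J)\ge\sqrt{\cS^\star}+\varepsilon$. For large $L$, every $\vartheta\hat J$ with $\vartheta\in[1/2,1]$ is then $\varepsilon'$-exceptional, with $\varepsilon'=\varepsilon^2\sqrt{c_-}/4$. Take $t$ from Proposition~\ref{prop:exchange} for $\varepsilon'$. By \eqref{eq:F}, $t$ may be decreased. Take $e$ and $\vartheta$ from \eqref{eq:seek}, and set $\zeta=e/2$. W.h.p.\ the competitor $J'$ of $\vartheta\hat J$ satisfies
\[
\cL_0(J')\le\cL_t(\vartheta\hat J)+e/2\le\cL_0(\hat J)-e/2,
\]
which is impossible. In the convex case, the first inequality uses that $\Omega$ is nondecreasing. \qed

\subsection{Proof of Proposition~\ref{prop:examples}}\label{app:examples}

The Lipschitz bound follows from Cauchy--Schwarz, since $\sum_jw_j^2=O(n)$. Monotonicity follows from $Ty=y'$.

(a) Comparison with $J=0$ shows that the unconstrained minimizer is bounded, so a large $\rho$ is no restriction. For $t\le\kappa/2$, let $\vartheta=1-t/\kappa$. Rescaling $b$ gives $E_t(\vartheta J)=\vartheta E_0(J)\le E_0(J)$. When $\nn{\hat J}\ge\varepsilon$, the penalty decreases by at least $\lambda(1-\vartheta^2)\varepsilon^2/2$.

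(b) Suppose $E_0(\hat J)\ge e_0>0$. With $b=M\cdot\hat J$, the vector $z=T(X\hat J-b\one)$ satisfies $\nn z^2\le Kn$ w.h.p. For $t_1>\kappa$, the inequalities of H\"older and Markov give
\[
E_{t_1}(\hat J)\le\frac1n\sum_jw_j|z_j|\,\mathbf 1\{|z_j|>t_1-\kappa\}\le\frac{K}{\sqrt{t_1-\kappa}} .
\]
Choose $t_1$ so that this is at most $e_0/2$. Since $t\mapsto E_t(\hat J)$ is convex, $E_t(\hat J)\le E_0(\hat J)-te_0/(2t_1)$ for $t\le t_1$.

(c) By the inequalities of Markov and Cauchy--Schwarz, at least half of the total weight lies on scores in a fixed interval $[-K,K]$. On that interval, $\ell(z)-\ell(z+t)$ has a positive minimum. \qed

\section{Details on the optimal classifier}\label{app:attain}

We prove Theorem~\ref{thm:attain}. If $\gamma=0$, then $\beta=0$ and $a>0$, and the limit of $d(J_{a,0})$ is immediate. Suppose $\gamma\ne0$, and write $\chi(\sigma),\tau(\sigma)$ for the integrals \eqref{eq:ints} at $(a,\sigma)$.

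Let $\mathcal I$ be the interval of $\sigma$ on which $a/c+\sigma>0$ throughout $[c_-,c_+]$ and $1+\beta\chi(\sigma)/\alpha>0$. It contains $\gamma$. On $\mathcal I$ define
\[
\phi(\sigma)=\frac{\beta}{1+\beta\chi(\sigma)/\alpha}=\beta-\frac{\beta^2/\alpha}{1/\chi(\sigma)+\beta/\alpha}.
\]
Then $\phi(\gamma)=\gamma$ and $\phi'=\phi^2\tau/\alpha$. By Cauchy--Schwarz $1/\chi$ is concave, so $\phi$ is concave. The convex function $\sigma-\phi(\sigma)$ has at most one zero with positive slope, and $\gamma$ is such a zero. The slope condition is the analogue of the edge criterion of \citet{silverstein}.

\paragraph{Positivity.}
Choose $\sigma<\gamma$ in $\mathcal I$ such that $u=\sigma-\phi(\sigma)<0$. Put $\phi=\phi(\sigma)$, $\chi_0=\chi(\sigma)/\alpha$ and $\mathcal B=aC^{-1}+\sigma I$. For unit vectors $x$, put $q(x)=x^\top\mathcal Bx$.

We use the Slepian--Gordon inequalities \citep{gordon}. Let $g_1\sim\mathcal N(0,I_{n'}/n')$ and $g_2\sim\mathcal N(0,I_L/n')$. For every continuous $\psi$ on the unit sphere,
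\begin{align*}
\E\sup_x[\nn{Yx}-\psi(x)]&\le\E\nn{g_1}+\E\sup_x[g_2\cdot x-\psi(x)],\\
\E\inf_x[\nn{Yx}+\psi(x)]&\ge\E\nn{g_1}+\E\inf_x[g_2\cdot x+\psi(x)].
\end{align*}
Take $\psi=\sqrt{\chi_0q}$. We have $|g_2\cdot x|^2\le q(x)\,g_2^\top\mathcal B^{-1}g_2$, and $g_2^\top\mathcal B^{-1}g_2\to\chi_0$ in $L^1$. With Gaussian concentration this gives, w.h.p.\ and uniformly in $x$,
\[
\big|\,\nn{Yx}-1\big|\le\sqrt{\chi_0q(x)}+o(1).
\]
Now $1/\phi=1/\beta+\chi_0$. Up to $o(1)$, Cauchy--Schwarz yields
\begin{align*}
\beta>0:&\qquad 1\le\big(\nn{Yx}+\sqrt{\chi_0q}\big)^2\le\big(\beta\nn{Yx}^2+q\big)/\phi,\\
\beta<0:&\qquad \nn{Yx}^2\le\big(1+\sqrt{\chi_0q}\big)^2\le\big(|\phi|+q\big)/|\beta| .
\end{align*}
In both cases $x^\top W_ux=q-\phi+\beta\nn{Yx}^2\ge-o(1)$. Hence $W_0\succeq(|u|-o(1))I$, and $aI+\beta\hat C=C^{1/2}W_0C^{1/2}$ is uniformly positive definite.

\paragraph{Performance.}
Apply Lemma~\ref{lem:rmt} to $W_0$. Any limit point of the number $\gamma$ supplied by the lemma lies in $\mathcal I$ and is a zero of $\sigma-\phi(\sigma)$, by \eqref{eq:r1} and the sign statement. It has positive slope, by \eqref{eq:r3}. It therefore equals our $\gamma$. Consequently
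\[
\bd\cdot J_{a,\beta}=v^\top R\hat v\to r,\qquad J_{a,\beta}^\top CJ_{a,\beta}=\nn{R\hat v}^2\to\frac{p+\nu\tau}{1-\gamma^2\tau/\alpha},
\]
which gives $d(J_{a,\beta})\to\sqrt{\cS(a,\gamma)}$.

\paragraph{A rule with this output.}
Let $\bar z_\pm$ be the class averages of $z$. Let $\psi_0(s)=s^2/2$ for $s\le K$, continued linearly with the same slope beyond $K$. Take
\[
F(z)=-(\bar z_+-\bar z_-)+\beta\,\psi_0\big(\nn{U^\top z}/\sqrt{n'}\big),\qquad \Omega(\nn J)=a\nn J^2/2 .
\]
Choose $\rho$ large, and then $K$ large. W.h.p., on the whole ball,
\[
\cL_t(J)=\tfrac12J^\top(aI+\beta\hat C)J-\hd\cdot J-2t .
\]
The rule is thus margin-seeking, with minimizer $J_{a,\beta}$. It is convex when $a,\beta\ge0$.

\paragraph{The data-driven procedure.}
Holding out $2k=o(L)$ examples leaves $\alpha^\pm$ unchanged. Given the remaining data, the held-out scores of each candidate are independent Gaussians. Since $|d(J)|\le\nn v$, tail bounds and a union bound show that all $k$ values of $d$ are estimated within $o(1)$. The midpoints are estimated within $o(1)$ standard deviations.

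Fix $(a,\gamma)\in\cD$. By uniform positive definiteness, the grid point nearest to the direction of $(a,\beta)$ is kept, and has $d=\sqrt{\cS(a,\gamma)}+o(1)$. The selected classifier therefore has $\mathrm{BA}\ge\Phi(\sqrt{\cS(a,\gamma)}/2)-o(1)$. Taking the supremum over $\cD$ finishes the proof. \qed

\section{Details on categorical data}\label{app:potts}

We prove Proposition~\ref{prop:potts}, using the Lindeberg method as in \citet{korada}, \citet{ms22} and \citet{dandi}. Write $J_i$ for the block of $J$ at site $i$. Let $\mathcal U=\{\nn J\le\rho,\ \max_i\nn{J_i}\le\varepsilon_L\}$, where $\varepsilon_L\to0$ slowly enough. Absorbing $M$ into $b$, we may take $M=0$. In both the categorical and the Gaussian model, $\nn X\le K\sqrt n$ w.h.p. Since each class has weight of order $n$, the optimal thresholds are then bounded. The proofs of Proposition~\ref{prop:examples}(a,b) apply unchanged.

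\paragraph{The minimizer lies in $\mathcal U$.}
For the perceptron this is assumed. For the SVM, delete site $i$, and let $\pi_\mu\in[0,w_\mu]$ be optimal dual variables of the reduced problem, chosen as a function of the reduced data. They are independent of the data at site $i$. If $\cL^{(i)}$ is the reduced optimal value, duality gives
\[
\cL^{(i)}\ge\cL_0(\hat J)\ge\cL^{(i)}+\frac\lambda2\nn{\hat J_i}^2-\hat J_i\cdot\frac1n\sum_\mu\pi_\mu y_\mu s^\mu_i .
\]
Hoeffding's inequality and a union bound give $\max_i\nn{\hat J_i}\le K(\nn\bd_\infty+\sqrt{\log L/L})$ w.h.p.

\paragraph{In the Gaussian model, $\min_{\mathcal U}\cL_0=\min\cL_0+o(1)$.}
Fix $\eta>0$ and use an eigenbasis of $C$ adapted to the sites. By the assumption on the support of $H$, the eigenvalues can be split into finitely many groups, each of width $O(\eta)$ and of size proportional to $L$. Make $C$ constant on each group. Set to zero each group component of $\bd$ whose norm is below $\eta$ divided by the number of groups. Under the natural coupling, these changes alter $\cL_0$ by $O(\eta)$ on the ball.

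The modified model is invariant under the rotations of each group that fix $\bd$. A uniformly random such rotation maps any vector of the ball into $\mathcal U$ w.h.p. Indeed, the retained components of $\bd$, once normalized, have entries $o(1)$. The rest of the vector becomes uniform on spheres of dimension proportional to $L$. So w.h.p.\ the modified model has a minimizer in $\mathcal U$. Letting $\eta\to0$ slowly proves the claim.

\paragraph{Minima over subsets of $\mathcal U$ are universal.}
Fix a deterministic subset of $\mathcal U$ on which $\Omega$ is finite. Compare the categorical data $X$ with Gaussian data $X^G$ having the same class means and covariances. Replacing those covariances by $C$ changes $\cL_t$ by $o(1)$.

Approximate the hinge within $\eta$ by a function with three bounded derivatives. Replace the set of pairs $(J,b)$ by an $\eta$-net inside it, of size at most $e^{K_\eta L}$. Let
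\[
f=-\frac1{\Gamma n}\log\sum_{\text{net}}e^{-\Gamma n\,\cL_t(J,b)},
\]
where $\cL_t(J,b)$ is the smoothed objective at threshold $b$. Then $f$ is within $O(\eta)+K_\eta/\Gamma$ of the minimum.

Interpolate the centred data as $\sqrt s\,X+\sqrt{1-s}\,X^G$, and let $\varphi$ be smooth with bounded derivatives. Expand $\frac{d}{ds}\E\varphi(f)$ in the block of site $i$ of example $\mu$. The leading terms cancel because the first two moments agree. The third derivatives of $\varphi(f)$ in this block are at most $Kn^{-1}\langle\nn{J_i}^3\rangle$, where $\langle\cdot\rangle$ is the Gibbs average on the net and $K$ depends on $\eta,\Gamma,\varphi$. Changing the block multiplies the Gibbs weights by a factor with bounded moments. Summing over $\mu$ and $i$,
\[
\Big|\frac{d}{ds}\E\varphi(f)\Big|\le K\Big(\frac1{\sqrt s}+\frac1{\sqrt{1-s}}\Big)\E\Big\langle\sum_i\nn{J_i}^3\Big\rangle\le K\Big(\frac1{\sqrt s}+\frac1{\sqrt{1-s}}\Big)\rho^2\varepsilon_L .
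\]
The integral over $s$ tends to zero. In the Gaussian model, $f$ is $O(n^{-1/2})$-Lipschitz in the data, so it concentrates. Let $L\to\infty$, then $\Gamma\to\infty$, then $\eta\to0$. The two minima differ by $o(1)$ in probability.

\paragraph{Conclusion.}
Let $\mathcal X$ be the deterministic set of $\varepsilon'$-exceptional vectors. In the Gaussian model, Proposition~\ref{prop:exchange} and the second paragraph of this appendix give
\[
\min_{\mathcal X\cap\mathcal U}\cL_t\ge\min_{\mathcal U}\cL_0-o(1).
\]
By universality the same inequality holds for categorical data. Since $\vartheta\hat J\in\mathcal U$ w.h.p., the proof of Theorem~\ref{thm:upper} now applies. Finally, for $J\in\mathcal U$ with norm bounded below, the Berry--Esseen theorem makes the test scores asymptotically Gaussian. This gives the bounds of Table~\ref{tab:metrics}. \qed

\end{document}
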